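# Large data blow up for the exponential crystal surface equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the global regularity problem for $h_t=\Delta e^{-\Delta h}$ in the negative, in every dimension. On the torus, every smooth datum whose surface energy exceeds a dimensional constant blows up in finite time. On the torus and on $\mathbb R^d$, every nonconstant profile blows up at all large amplitudes. In one dimension, the global weak solution from large periodic data develops corners, so the singular measure allowed by the weak theory really occurs. Conversely, smooth data with $\Delta h_0$ small in $\dot B^0_{\infty,\infty}$ give global smooth solutions.

## 1. Introduction

The equation
$$h_t=\Delta e^{-\Delta h}\tag{1}$$
was derived in [KDM, MW] as a model for the relaxation of a crystal surface. We write
$$w=-\Delta h,\qquad u=e^w,\qquad\text{so that}\qquad h_t=\Delta u,\qquad u_t=-u\,\Delta^2u .$$

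### Previous results

*Small data.* Liu and Strain [LS] proved global existence, decay and analyticity on $\mathbb R^d$ when $\Delta h_0$ has Wiener algebra norm below $0.104$. Granero-Belinchón and Magliocca [GM] and Ambrose [A] proved Wiener algebra results on the torus. Price and Xu [PX] treated the equation with an evaporation term for $d=2,3$, under size restrictions on $\|u_0\|_{H^2}$ and $\|1/u_0\|_{L^\infty}$.

*Large data.* Liu and Xu [LX] and Gao, Liu and Lu [GLL] constructed global weak solutions in which $\Delta h$ is a measure. Its possible singular part is called the *latent singularity* in [GLL]. A singular stationary solution is given in [LX].

*Singularity formation.* Simulations by Witelski in [LS] indicate blow-up for $h_0=3\sin x$. Touchdown for $u_t+u^nu_{xxxx}=0$ was studied numerically and by formal asymptotics in [Be]. For a different equation, $h_t+(h^nh_{xxx})_x=0$ with $0<n<1$, Hilder and Jansen [HJ] recently proved rupture for data close to a touchdown profile.

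To my knowledge, no smooth solution of (1) was known to lose regularity, in any dimension. Nor was it known whether the latent singularity ever arises from smooth data.

### New results

Let $X$ be $\mathbb R^d$, or $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with its measure normalized to total mass one. We write $\|\cdot\|_p$ for the $L^p(X)$ norm. Data lie in $H^\infty(X)=\bigcap_kH^k(X)$. On the torus we subtract a constant so that they have mean zero. Let $T^*$ be the maximal existence time of the smooth solution.

**Theorem 1 (all large periodic data blow up).** For every $d\ge1$ there is $C_d\ge1$ such that, on $\mathbb T^d$, $T^*<\infty$ whenever
$$\|\nabla h_0\|_2>C_d\qquad\text{or}\qquad\|\nabla h_0\|_2^2>8\log\int e^{-\Delta h_0}.\tag{L}$$

No symmetry, sign condition or closeness to a profile is assumed. For example, $h_0=A\sin x_1$ blows up for every $A\ge16$, because $A^2/2\ge8A>8\log\int e^{A\sin x_1}$.

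**Theorem 2 (whole space, lifespan, type of blow-up).** Let $X=\mathbb R^d$ or $\mathbb T^d$.

(a) For each $\theta\in(0,1]$ there are $A_0,c>0$, depending only on $\theta$ and $d$, with the following property. Suppose that $A\ge A_0$, that $\|h_0\|_2,\|\nabla h_0\|_2,\|h_0\|_\infty\le A$, and that $\|\nabla h_0\|_{L^2(B)}\ge\theta A$ for some unit ball $B$. Then $T^*\le A^2$. If $X=\mathbb T^d$ or $d\le3$, then $T^*\le e^{-cA}$.

(b) If $d\le3$ and $T^*<\infty$, then $\Delta h$ stays bounded below and $\sup_x\Delta h\to+\infty$ as $t\uparrow T^*$.

In particular, for every nonconstant $g\in H^\infty(X)$, the datum $Ag$ blows up for all large $A$. So do all smooth data near it in $H^1\cap L^\infty$.

For $d\le3$ the periodic solution continues as a unique global weak solution, defined in Section 6. It satisfies
$$h_t=\Delta u,\qquad\Delta h(t)=-\log u(t)+\mu_t,$$
where $\mu_t\ge0$ is a singular measure carried by $\{u(t)=0\}$.

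**Theorem 3 (the latent singularity occurs).** Let $X=\mathbb T^d$ with $d\le3$, and let $h_0$ satisfy (L). Then $\mu_t=0$ for $t\ge T_0:=C\|h_0\|_2$, with $C=C(d)$, and $\|\nabla h(t)\|_2\to0$ as $t\to\infty$. Moreover:

(a) The surface energy identity fails:
$$2\int_0^\infty\!\!\int\frac{|\nabla u|^2}{u}\,dx\,dt<\|\nabla h_0\|_2^2 .$$
The left side is at most $C_d\max(1,\|\nabla h_0\|_2)$.

(b) $\Delta h\notin L^2(\mathbb T^d\times(0,T_0))$.

(c) If $d=1$, the set of times at which $\mu_t$ has an atom is not a null set. At these times the slope $h_x$ has an upward jump.

Data depending on one variable therefore produce creases when $d=2,3$. Even data, such as $16\cos x$, give examples for the Neumann problem on $(0,\pi)$. The introduction of [PX] remarks, citing work on related models, that measures do not arise in one dimension. For (1) they do.

For the last result, view periodic functions as functions on $\mathbb R^d$ and put
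$$[f]=\sup_{s>0}s^{1/2}\|\nabla e^{s\Delta}f\|_\infty .$$
This is the $\dot B^0_{\infty,\infty}$ seminorm. It is controlled by the BMO norm, hence also by the $L^\infty$ and Wiener norms.

**Theorem 4 (small data).** There is $\varepsilon_d>0$ such that, on $\mathbb R^d$ or $\mathbb T^d$, $[\Delta h_0]\le\varepsilon_d$ implies $T^*=\infty$.

The regularity index here is optimal. By scaling, the data $16N^{-2}\sin(Nx_1)$ blow up, and they tend to zero in $B^s_{\infty,\infty}$ for every $s<2$. Also, lacunary sums give data with $[\Delta h_0]\le\varepsilon_d$ and $\|\Delta h_0\|_2$ arbitrarily large. So the first condition in (L) cannot be replaced by largeness of $\|\Delta h_0\|_2$.

We do not determine the blow-up profile, and our explicit criterion does not reach the amplitude $3$ simulated in [LS].

### The idea

A global smooth solution must dissipate all of its surface energy $\|\nabla h\|_2^2$. On the torus, the rate of dissipation is at most $6\|h_t\|_2$, so the energy lost is bounded by a multiple of the length of the path $t\mapsto h(t)$ in $L^2$. For data of size $A$, the energy is of order $A^2$, but the relevant part of the path has length only $O(A)$.

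## 2. Preliminaries

Constants $C$ depend only on $d$ unless stated otherwise. We write $f_\pm=\max(\pm f,0)$.

We use two standard facts from parabolic theory [E, Lu].

* For $h_0\in H^\infty(X)$ there is a unique maximal solution $h\in C^\infty([0,T^*);H^\infty(X))$.
* Interior Schauder estimates hold for $z_t+a\Delta^2z=0$ when $a$ is Hölder continuous and bounded between positive constants.

They give the following continuation principle.

**(C)** If $T^*<\infty$, then $u$ cannot be both uniformly Hölder continuous and bounded between positive constants on $X\times[T^*/2,T^*)$.

Otherwise, Schauder estimates with $a=u$ would bound all derivatives of $u$ near $T^*$. Energy estimates would then bound all Sobolev norms, and the solution would extend.

Put $F(w)=e^w-1-w\ge0$ and
$$E=\int F(w),\qquad D=\|\Delta u\|_2^2=\|h_t\|_2^2,\qquad I=\int\frac{|\nabla u|^2}u,\qquad\ell(T)=\int_0^T\sqrt D\,dt .$$
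Integration by parts gives the familiar identities
$$\frac d{dt}\|\nabla h\|_2^2=-2I,\qquad E'=-D,\qquad D'=-2\int\frac{u_t^2}u,\tag{2}$$
and, for time-independent $v\in H^\infty(X)$,
$$\frac12\frac d{dt}\|h-v\|_2^2=-\int(u-1)(w+\Delta v).\tag{3}$$
Take $v=0$ and use $F(w)\le(u-1)w$. This gives $\|h(t)\|_2\le\|h_0\|_2$ and
$$TE(T)+\int_0^TtD\,dt=\int_0^TE\,dt\le\int_0^T\!\!\int(u-1)w\le\tfrac12\|h_0\|_2^2.\tag{4}$$

The first inequality in the next lemma is a form of the square-root estimate of Lions and Villani [LV].

**Lemma 5.** We have $\big\||\nabla u|^2/u\big\|_2\le3\sqrt D$. On $\mathbb T^d$,
$$I\le3\sqrt D\qquad\text{and}\qquad(1+E)\,I\le4D.\tag{5}$$

*Proof.* Let $\Gamma=|\nabla u|^2/u$. Since $\|\nabla^2u\|_2=\|\Delta u\|_2$,
$$\int\Gamma^2=-\int|\nabla u|^2\,\nabla u\cdot\nabla\frac1u=\int\frac{|\nabla u|^2\Delta u+2\nabla^2u(\nabla u,\nabla u)}u\le3\|\Gamma\|_2\sqrt D .$$
On the torus, $I\le\|\Gamma\|_2$. Also $\bar u:=\int u=1+E$, and both $\|\nabla u\|_2$ and $\|u-\bar u\|_2$ are at most $\sqrt D$. Hence
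$$\bar uI=\|\nabla u\|_2^2+\int(\bar u-u)\Gamma\le D+3D.\qquad\square$$

## 3. Smooth solutions dissipate little surface energy

The next estimate depends only on the $H^1$ norm of the datum, however large $e^{-\Delta h_0}$ is.

**Lemma 6 (path length).** Let $X=\mathbb R^d$ or $\mathbb T^d$. Suppose that $\|h_0\|_2,\|\nabla h_0\|_2\le H$ and $1\le K\le H$. If $T<T^*$ and $T\le e^{-8K}$, then
$$\ell(T)\le CH\big(1+\log(H/K)\big).$$

*Proof.* For $k\ge1$ put $T_k=\min(T,e^{-8k})$. Let $\beta(w)=\max(-1,\min(w,1))$ and $Q=\int w\beta(w)$. Where $|w|<1$ we have $|\nabla w|^2\le e|\nabla u|^2/u$. Therefore
$$Q=\int\nabla h\cdot\nabla\beta(w)\le H\sqrt{eI}.\tag{6}$$
By (2), $\int_0^TI\,dt\le H^2/2$. Hence
$$\int_0^{T_k}Q\,dt\le2H^2e^{-4k}.\tag{7}$$

For real $w$ and $|b|\le k$,
$$kF(w)\le(e^w-1)(w-b)+e^{3k}\big(w\beta(w)+b^2\big).\tag{8}$$
If $w\ge2k$, this follows from $w-b\ge k$ and $F(w)\le e^w-1$. If $w\le2k$, then $|e^w-1|\le e^{2k}|\beta(w)|$, so
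$$F(w)\le e^{2k}w\beta(w),\qquad-(e^w-1)(w-b)\le(e^w-1)b\le\tfrac12e^{2k}\big(w\beta(w)+b^2\big).$$
In this case (8) follows from $k+\frac12\le e^k$.

Let $\gamma=2/(d+2)$ and $m_k=\min\{1,(H/k)^\gamma\}$. There is $v\in H^\infty(X)$ with
$$\|\Delta v\|_\infty\le k,\qquad\|\Delta v\|_2\le k,\qquad\|h_0-v\|_2\le CHm_k .$$
Indeed, for $N\ge1$ the Fourier truncation $v$ of $h_0$ to $|\xi|\le N$ satisfies
$$\|h_0-v\|_2\le H/N,\qquad\|\Delta v\|_2+\|\Delta v\|_\infty\le C'N^{1+d/2}H .$$
If $k\ge C'H$, take $N=(k/(C'H))^\gamma$. Otherwise take $v=0$.

Apply (8) with $b=-\Delta v$, integrate, and use (3) and (7):
$$k\int_0^{T_k}E\,dt\le\tfrac12\|h_0-v\|_2^2+e^{3k}\big(2H^2e^{-4k}+k^2e^{-8k}\big)\le CH^2m_k^2 .$$
Since $\log(T_k/T_{2k})\le8k$, Cauchy–Schwarz and (4) give
$$\int_{T_{2k}}^{T_k}\sqrt D\,dt\le\Big(8k\int_0^{T_k}tD\,dt\Big)^{1/2}\le\Big(8k\int_0^{T_k}E\,dt\Big)^{1/2}\le CHm_k .$$
Sum over $k=2^jK$, $j\ge0$. $\square$

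**Proposition 7.** There is $C_d\ge1$ such that, on $\mathbb T^d$,
$$2\int_0^{T^*}I\,dt\le\mathcal B(h_0):=\min\Big\{8\log\int e^{-\Delta h_0},\ \ C_d\max(1,\|\nabla h_0\|_2)\Big\}.$$

*Proof.* By (5) and $E'=-D$, for $0\le s<T^*$,
$$2\int_s^{T^*}I\,dt\le8\log(1+E(s)).\tag{9}$$
Taking $s=0$ gives the first bound.

For the second, let $H=\max(1,\|\nabla h_0\|_2)$, so that $H\ge\|h_0\|_2$, and put $s=e^{-8H}$. By (5) and Lemma 6 with $K=H$, the times before $\min(s,T^*)$ contribute at most $CH$. If $s<T^*$, then (4) gives $E(s)\le H^2e^{8H}/2$. By (9), the later times also contribute at most $CH$. $\square$

With this choice of $C_d$, condition (L) implies
$$\|\nabla h_0\|_2^2>\mathcal B(h_0).\tag{10}$$

## 4. A lower bound for the height, and proof of Theorem 1

It remains to show that a global smooth solution loses all its surface energy. In high dimensions the energy could conceivably persist in narrow, deep wells. The next lemma excludes this. It was suggested by the lower bound for the Laplacian in the biharmonic obstacle problem [CF], and its proof is a De Giorgi iteration.

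**Lemma 8.** Let $X=\mathbb R^d$ or $\mathbb T^d$, let $T<T^*$, and put $M=1+\sqrt T+\ell(T)$. Then
$$h\ge-\|h_0\|_\infty-CM\qquad\text{on }X\times[0,T].$$

*Proof.* For $\lambda>\|h_0\|_\infty$, the set
$$\Omega(\lambda)=\Big\{x:\min_{0\le t\le T}h(x,t)<-\lambda\Big\}$$
is open and bounded. Since $\big\|\max_{t\le T}|h-h_0|\big\|_2\le\ell(T)$,
$$|\Omega(\lambda)|\le M^2/(\lambda-\|h_0\|_\infty)^2.\tag{11}$$
We claim that there are $C_0>0$ and $\varepsilon_0\in(0,1)$, depending only on $d$, such that for $0<\varepsilon\le\varepsilon_0$,
$$|\Omega(\lambda)|\le\varepsilon^{2d}\quad\Longrightarrow\quad\big|\Omega\big(\lambda+(2C_0+M)\varepsilon\big)\big|\le(\varepsilon/2)^{2d}.\tag{12}$$

Write $\Omega=\Omega(\lambda)$ and $\psi=(1-\Delta)^{-1}\mathbf 1_\Omega$. The kernel of $(1-\Delta)^{-1}$ is positive and lies in $L^{d/(d-1)}$, read as $L^\infty$ if $d=1$. So for $\varepsilon_0$ small,
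$$0\le\psi\le C_0|\Omega|^{1/d}\le C_0\varepsilon^2\le\tfrac12 .$$
In particular, $-\Delta\psi\ge\frac12$ a.e. on $\Omega$.

Put $f=-h-\lambda-2\psi/\varepsilon$. Then $f_+(\cdot,0)=0$, and $\{f(\cdot,t)>0\}\subset\Omega$ for $t\le T$. Also $\Delta f\ge w+1/\varepsilon$ a.e. on $\Omega$. Kato's inequality $\Delta f_+\ge\mathbf 1_{\{f>0\}}\Delta f$, tested against $u>0$, gives
$$\frac12\frac d{dt}\|f_+\|_2^2=-\int f_+\Delta u\le-\int_{\{f>0\}}e^w(w+1/\varepsilon)\le e^{-1-1/\varepsilon}|\Omega| .$$
Thus $\|f_+(t)\|_2^2\le Te^{-1/\varepsilon}$, and
$$\int\max_{t\le T}f_+^2\,dx\le2\int_0^T\|f_+\|_2\|h_t\|_2\,dt\le M^2e^{-1/(2\varepsilon)} .$$
On $\Omega(\lambda+(2C_0+M)\varepsilon)$ we have $\max_{t\le T}f>M\varepsilon$. That set therefore has measure at most $\varepsilon^{-2}e^{-1/(2\varepsilon)}$. This proves (12) for $\varepsilon_0$ small.

By (11), the hypothesis of (12) holds with $\varepsilon=\varepsilon_0$ and $\lambda=\|h_0\|_\infty+M\varepsilon_0^{-d}$. Iterate with $\varepsilon=2^{-j}\varepsilon_0$. The increments of $\lambda$ are summable, so $\Omega(\|h_0\|_\infty+CM)$ has measure zero. Being open, it is empty. $\square$

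We have $F(w)\ge w^2/(2e)$ for $w\ge-1$, and $F(w)\ge|w|/e$ for $w\le-1$. Splitting $\|\nabla h\|_2^2=\int hw$ accordingly gives
$$\|\nabla h(T)\|_2^2\le C\|h_0\|_2\sqrt{E(T)}+C\|h_-(T)\|_\infty\,E(T).\tag{13}$$

**Proof of Theorem 1.** Suppose $T^*=\infty$. By (4), $E(T)=O(1/T)$. Since $\ell(T)\le\sqrt{TE(0)}$, Lemma 8 gives $\|h_-(T)\|_\infty=O(\sqrt T)$ as $T\to\infty$. So $\|\nabla h(T)\|_2\to0$ by (13). Now (2) and Proposition 7 give
$$\|\nabla h_0\|_2^2=2\int_0^\infty I\,dt\le\mathcal B(h_0).$$
This contradicts (10). $\square$

## 5. Proof of Theorem 2

### Part (a)

On $\mathbb R^d$, let $R\ge1$ and choose a smooth cutoff $0\le\phi\le1$ that equals $1$ on $B$, is supported in a ball of radius $2R$, and satisfies $|\nabla^j\phi|\le CR^{-j}$ for $j=1,2$. On $\mathbb T^d$, take $\phi=1$ and $R=1$, and omit every term below that contains a derivative of $\phi$, together with its bound.

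Integration by parts gives
$$\frac12\frac d{dt}\int\phi|\nabla h|^2=-\int\phi\frac{|\nabla u|^2}u+\int(uw-u+1)\Delta\phi-\int h_t\,\nabla\phi\cdot\nabla h .$$
Here $0\le uw-u+1\le(u-1)w$. By Lemma 5, (4) and $\|\nabla h\|_2\le A$, every $T<T^*$ satisfies
$$\theta^2A^2\le\int\phi|\nabla h(T)|^2+C\Big(R^{d/2}\ell(T)+\frac{A\,\ell(T)}R+\frac{A^2}{R^2}\Big).\tag{14}$$

*The bound $T^*\le A^2$.* Suppose $T:=A^2<T^*$. Use Lemma 6 with $K=1$ on $[0,e^{-8}]$, and Cauchy–Schwarz with (4) on $[e^{-8},T]$. This gives $\ell(T)\le CA\log A$.

By Lemma 8, $\|h_-(T)\|_\infty\le CA\log A$. By (4), $E(T)\le\frac12$. So (13) gives $\|\nabla h(T)\|_2^2\le CA\log A$. Taking $R=\log^2A$ on $\mathbb R^d$, we obtain from (14)
$$\theta^2A^2\le CA(\log A)^{d+1}+CA^2/\log A .$$
This is false for large $A$.

*The exponential bound.* Let $X=\mathbb T^d$ or $d\le3$. Fix $\eta\in(0,1)$ and put
$$L=1+\log(1/\eta),\qquad K=\eta A,\qquad T=e^{-8K}.$$
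Suppose $T<T^*$, with $A$ large depending on $\eta$. Lemmas 6 and 8 give
$$\ell(T)+\|h_-(T)\|_\infty\le CAL .$$

We now work at time $T$. Since $F(w)\ge\frac12e^{9K}(w-9K)_+^2$ and $E(T)\le\frac12A^2e^{8K}$,
$$\|(w-9K)_+\|_2^2\le A^2e^{-K}\le1 .$$
Hence $\|\phi w_+\|_1+\|\phi w_+\|_2\le CKR^d$. Since $d\le3$ in the whole-space case,
$$\int\phi w_-=\int\phi w_++\int h\Delta\phi\le CKR^d+CAR^{-1/2}.$$
Using $hw\le h_+w_++h_-w_-$, we obtain
$$\int\phi|\nabla h|^2=\int\phi hw+\frac12\int h^2\Delta\phi\le CA^2L\big(\eta R^d+R^{-1/2}\big).$$

On $\mathbb R^d$, take $R=L^3$. Then (14) yields
$$\theta^2\le C\big(\eta L^{3d+1}+L^{-1/2}+L^{1+3d/2}/A\big).$$
On $\mathbb T^d$ it yields $\theta^2\le CL(\eta+1/A)$. Both inequalities are false if we take first $\eta$ small and then $A$ large. Thus $T^*\le e^{-8\eta A}$.

### Part (b)

Here constants may depend on $h_0$. By (2), $E$ and $D$ are bounded. Since
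$$F(w)\ge c\min\big(|u-1|,|u-1|^2\big),$$
the function $u-1$ is bounded in $L^1+L^2$. This controls its low frequencies in $L^2$, and $D$ controls the high ones. So $u-1$ is bounded in $H^2\subset C^{1/2}$. In particular, $\Delta h=-\log u$ is bounded below.

The last identity in (2) now gives $\|u(t)-u(s)\|_2\le C|t-s|^{1/2}$. By interpolation, $u$ is uniformly Hölder continuous on $X\times[0,T^*)$. Hence $\inf_xu(x,t)$ has a limit as $t\uparrow T^*$. By (C), this limit is zero. $\square$

## 6. Weak solutions and corners

Throughout this section $X=\mathbb T^d$ with $d\le3$, so $H^2\subset C^0$.

### 6.1. The weak solution

Weak solutions of this type are due to [LX, GLL], in the Neumann setting. We include a short construction in the periodic setting.

Call $h\in L^2$ *admissible* if there are a function $0\le u\in H^2$ with $w:=\log u\in L^1$ and a finite measure $\mu\ge0$ such that
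$$\Delta h=-w+\mu,\qquad\int u\,d\mu=0 .$$
Since $\{u=0\}$ is a null set, this is the Lebesgue decomposition of $\Delta h$. So $h$ determines $u$ and $\mu$, and we may define $\mathcal Ah=-\Delta u$. For admissible $h_1,h_2$,
$$\begin{aligned}\langle\mathcal Ah_1-\mathcal Ah_2,h_1-h_2\rangle&=\int(u_1-u_2)(w_1-w_2)+\int u_1\,d\mu_2+\int u_2\,d\mu_1\\&\ge4\|\sqrt{u_1}-\sqrt{u_2}\|_2^2.\end{aligned}\tag{15}$$

The monotone operator $\mathcal A$ is maximal. Given $f\in L^2$, minimize the convex coercive functional
$$\int\Big(\tfrac12(f+\Delta u)^2+u\log u-u\Big)$$
over $0\le u\in H^2$, and put $h=f+\Delta u$. The variations $u+s\varphi$, with smooth $\varphi\ge0$ and $s\downarrow0$, give by monotone convergence
$$\int(h\Delta\varphi+\varphi\log u)\ge0 .$$
Thus $\log u\in L^1$ and $\mu:=\Delta h+\log u\ge0$. The variations $(1+s)u$ give $\int u\,d\mu=0$. So $h+\mathcal Ah=f$.

By the existence theorem for maximal monotone operators [Br, Théorème 3.1], there is a unique Lipschitz curve $h:[0,\infty)\to L^2$ with $h(0)=h_0$ such that $h(t)$ is admissible for all $t$ and $h_t=-\mathcal Ah$ for a.e. $t$. Moreover, $D(t)=\|\mathcal Ah(t)\|_2^2$ is nonincreasing. This curve is the *weak solution*. By (15), it agrees with the smooth solution on $[0,T^*)$.

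### 6.2. Proof of Theorem 3(a) and (b)

Write $|\mu|$ for the mass of $\mu$, so that $\int w=|\mu|$. Extend the earlier definitions by
$$E=\int u-1=\int F(w)+|\mu|,\qquad Q=\int w\beta(w)+|\mu| .$$
We check that each ingredient of Section 3 remains valid.

* By convexity of the exponential, $E(s)-E(t)\ge\langle\mathcal Ah(t),h(s)-h(t)\rangle$ for all $s,t$. So $E$ is Lipschitz and $E'=-D$ a.e.
* Identity (3) holds with the extra term $-|\mu|$ on the right. Hence $TE(T)+\int_0^TtD\,dt=\int_0^TE\,dt\le\frac12\|h_0\|_2^2$.
* The first bound in Lemma 5 follows by mollification and Fatou's lemma. Then (5) follows as before.
* Apply (15) to $h$ and its spatial translates, and pass to the limit in the difference quotients. This gives $\|\nabla h(t)\|_2^2+2\int_0^tI\le\|\nabla h_0\|_2^2$.
* The function $\beta(\log u)$ lies in $H^1\cap C^0$ and equals $-1$ on $\{u=0\}$. So (6) and (7) hold with the new $Q$.
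* Since $k\le e^{3k}$, integrating (8) still gives $kE\le\int(u-1)(w-b)+e^{3k}(Q+\|b\|_2^2)$.

The proofs of Lemma 6 and Proposition 7 therefore apply on $[0,\infty)$. Together with (10), they give
$$2\int_0^\infty I\,dt\le\mathcal B(h_0)<\|\nabla h_0\|_2^2.\tag{16}$$
This is (a).

Since $D$ is nonincreasing, $t^2D(t)\le2\int_0^tsD(s)\,ds\le\|h_0\|_2^2$. Also $\bar u\ge1$ and $\|u-\bar u\|_\infty\le C\sqrt D$. So $u\ge\frac12$ and $\mu_t=0$ for $t\ge T_0=C\|h_0\|_2$. For such $t$,
$$\|\nabla h\|_2^2\le\|w\|_2^2\le2eE,$$
and this tends to zero as $t\to\infty$.

In view of (16), the identity
$$\|\nabla h_0\|_2^2-\|\nabla h(T)\|_2^2=2\int_0^TI\,dt\tag{17}$$
must fail for large $T$.

Let $\rho_\varepsilon$ be an even, compactly supported mollifier, and put $\sigma_\varepsilon=\rho_\varepsilon*\rho_\varepsilon$. Then
$$\begin{aligned}&\|\rho_\varepsilon*\nabla h_0\|_2^2-\|\rho_\varepsilon*\nabla h(T)\|_2^2\\&\qquad=2\int_0^T\Big(-\int w\,(\sigma_\varepsilon*\Delta u)+\int(\sigma_\varepsilon*\Delta u)\,d\mu_t\Big)dt.\end{aligned}\tag{18}$$
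Whenever $w\Delta u\in L^1$, we have $-\int w\Delta u=I$. To see this, let $\delta\downarrow0$ in
$$-\int\log(u+\delta)\,\Delta u=\int\frac{|\nabla u|^2}{u+\delta}.$$

Suppose $\Delta h\in L^2(\mathbb T^d\times(0,T_0))$. Then $\mu_t=0$ for a.e. $t$, and $w\in L^2(\mathbb T^d\times(0,T))$ for every $T$. Letting $\varepsilon\to0$ in (18) gives (17) for every $T$, a contradiction. This proves (b).

### 6.3. Proof of Theorem 3(c)

We show that in one dimension only atoms can make (17) fail.

**Lemma 9.** Let $0\le u\in H^2(\mathbb T)$ and $D=\|u''\|_2^2$. Suppose that $u\in H^4_{\rm loc}(\{u>0\})$ and
$$J=\int_{\{u>0\}}u\,(u'''')^2<\infty .$$
If $U$ is a component of $\{u>0\}$ of length $r$, then
$$\sup_U|u''|^2\le Cr^{1/4}(1+D+J).$$

*Proof.* On $U$ put $P=\frac12(u'')^2-u'u'''$, so that $P'=-u'u''''$. By Cauchy–Schwarz and Lemma 5,
$$\int_U|P'|\le\Big(J\int_U\frac{(u')^2}u\Big)^{1/2}\le Cr^{1/4}D^{1/4}J^{1/2}.$$

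Next we bound the mean of $P$. If $U=\mathbb T$, the mean is $\frac32D$. Otherwise $u=u'=0$ at the ends of $U$. Within distance $\delta$ of the ends, $u=o(\delta^{3/2})$ and $u'=o(\delta^{1/2})$. We may therefore integrate by parts with a cutoff at scale $\delta$ and let $\delta\to0$. This gives
$$S:=\int_U(u'')^2=\int_Uuu'''',\qquad\int_UP=\tfrac32S .$$
Since $\int_Uu\le Cr^{5/2}S^{1/2}$, the first identity gives $S\le CJ^{1/2}r^{5/4}S^{1/4}$. Thus $S\le CJ^{2/3}r^{5/3}$, and the mean of $P$ is at most $C(Jr)^{2/3}$. In both cases,
$$P\le P_*:=Cr^{1/4}(1+D+J)\qquad\text{on }U .$$

We claim that $(u'')^2\le2P_*$ on $U$. Otherwise, let $V$ be a component of $\{x\in U:(u'')^2>2P_*\}$. It is not the whole circle, because $u''$ has mean zero.

On $V$ we have $u'u'''>0$. So $u'$, $u''$ and $u'''$ have constant signs there, and $u'u''$ and $u''u'''$ have the same sign. Hence $|u'|$ and $|u''|$ both increase towards the same endpoint $y$ of $V$. Then $u'(y)\ne0$, which forces $u(y)>0$. So $y\in U$ and $u''(y)^2>2P_*$. This is impossible for an endpoint of $V$. $\square$

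Now let $d=1$. We verify the hypotheses of Lemma 9 for a.e. $t$.

The functions $u(t)$ are bounded in $H^2$. By (15), $t\mapsto\sqrt{u(t)}$ is continuous in $L^2$. Hence $u$ is jointly continuous in $(x,t)$.

Applying (15) to $h(t+\tau)$ and $h(t)$ gives
$$8\int_0^\infty\big\|\sqrt{u(t+\tau)}-\sqrt{u(t)}\big\|_2^2\,dt\le\|h(\tau)-h_0\|_2^2\le\tau^2D(0).$$
So $\partial_t\sqrt u\in L^2(\mathbb T\times(0,\infty))$. On the open set $\{u>0\}$ we have $\partial_t\log u=-u_{xxxx}$ in distributions, and therefore
$$\sqrt u\,u_{xxxx}=-2\partial_t\sqrt u .$$
By Fubini's theorem, Lemma 9 applies for a.e. $t$, with $J\in L^1(0,\infty)$. Since $u(t)>0$ a.e., it follows that
$$\|u_{xx}(t)\|_\infty\in L^2(0,T)\qquad\text{for every }T.\tag{19}$$

Suppose that $\mu_t$ has no atoms for a.e. $t$. Fix such a $t$ at which Lemma 9 applies. The components of $\{u(t)>0\}$ have countably many endpoints. So $\mu_t$-almost every $x$ is a zero of $u(t)$ that is not such an endpoint.

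For such $x$, the components meeting $(x-\delta,x+\delta)$ have lengths tending uniformly to zero as $\delta\to0$. Indeed, only finitely many components exceed any given length, and $x$ lies outside their closures. By Lemma 9, $(\sigma_\varepsilon*u_{xx})(x)\to0$. Bounded convergence gives
$$\int(\sigma_\varepsilon*u_{xx})\,d\mu_t\to0 .$$
Since $w\in L^1$ and $u_{xx}\in L^\infty$, we also have $-\int w\,(\sigma_\varepsilon*u_{xx})\to I$.

Finally, $\|w\|_1+|\mu_t|\le C(1+E(0))$. Together with (19), this justifies dominated convergence in time in (18). We obtain (17) for every $T$, a contradiction. This proves (c). $\square$

## 7. Proof of Theorem 4

We use a rescaling and compactness argument at the intrinsic length $(tu)^{1/4}$. Regard the solution as defined on $\mathbb R^d$, and put
$$N(t)=\sup_x\max_{1\le k\le4}\big(t\,u(x,t)\big)^{k/4}|\nabla^kw(x,t)| .$$
This function is continuous on $[0,T^*)$, and $N(0)=0$. Expanding $w_t=-\Delta^2e^w$ shows that
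$$|w_t|\le CN(t)/t\qquad\text{whenever }N(t)\le1.\tag{20}$$

**Claim.** There is $\delta\in(0,1)$, depending only on $d$, such that $[w(0)]\le\delta^2$ implies $N<\delta$ on $[0,T^*)$.

The claim implies the theorem with $\varepsilon_d=\delta^2$. Indeed, if $T^*<\infty$, then (20) bounds $w$ and $w_t$ on $[T^*/2,T^*)$. The bound on $N$ then controls $\nabla w$ there. This contradicts (C).

*Proof of the claim.* Suppose it fails. Then there are $\delta_n\to0$, solutions $w_n$ with $[w_n(0)]\le\delta_n^2$, and first times $t_n$ at which $N=\delta_n$. Choose $x_n$ at which the quantity in the supremum is at least $\delta_n/2$. Replace $w_n$ by
$$w_n(x_n+r_nx,\,t_nt)-w_n(x_n,t_n),\qquad r_n^4=t_nu_n(x_n,t_n).$$
This preserves the equation $w_t=-\Delta^2e^w$, the quantity $N$ and the seminorm $[\,\cdot\,]$. We now have $w_n(0,1)=0$, $N\le\delta_n$ on $[0,1]$, and
$$\max_{1\le k\le4}|\nabla^kw_n(0,1)|\ge\delta_n/2.\tag{21}$$

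At time $1$ we have $|\nabla u_n^{1/4}|\le\delta_n/4$. Combined with (20), this gives
$$|w_n(x,t)|\le C\delta_n\big(|x|+|\log t|\big)\qquad\text{for }|x|\le1/\delta_n,\ \ 0<t\le1.\tag{22}$$
So on compact subsets of $\mathbb R^d\times(0,1]$, the functions $u_n$ tend to $1$ and are uniformly Lipschitz.

The functions $z_n=(u_n-1)/\delta_n$ are locally uniformly bounded and solve $\partial_tz_n+u_n\Delta^2z_n=0$. By Schauder estimates, a subsequence converges locally uniformly on $\mathbb R^d\times(0,1]$, with four spatial derivatives, to a function $z$. The functions $v_n=w_n/\delta_n=\delta_n^{-1}\log(1+\delta_nz_n)$ converge to $z$ in the same sense. The limit satisfies $|\nabla z|\le t^{-1/4}$. By (21), $z(\cdot,1)$ is not constant.

For a test function $\varphi$,
$$\langle\nabla v_n(t),\varphi\rangle=\langle\nabla v_n(0),\varphi\rangle-\int_0^t\langle u_n\nabla v_n,\Delta^2\varphi\rangle\,ds.\tag{23}$$
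The identity $\nabla f=\nabla e^\Delta f-\int_0^1\Delta\nabla e^{s\Delta}f\,ds$ gives
$$|\langle\nabla v_n(0),\varphi\rangle|\le[v_n(0)]\,\big(\|\varphi\|_1+2\|\Delta\varphi\|_1\big),$$
which tends to zero because $[v_n(0)]\le\delta_n$. On the support of $\varphi$, (22) gives
$$|u_n\nabla v_n|\le u_n^{3/4}s^{-1/4}\le Cs^{-1/2}$$
for large $n$. We may therefore pass to the limit in (23):
$$\langle\nabla z(t),\varphi\rangle=-\int_0^t\langle\nabla z,\Delta^2\varphi\rangle\,ds .$$

Thus $\nabla z\in L^1(0,1;L^\infty)$ solves the biharmonic heat equation with zero initial data. Testing against the Schwartz functions $e^{-(t-s)\Delta^2}\varphi$ gives $\nabla z=0$. This contradicts the fact that $z(\cdot,1)$ is not constant. $\square$
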